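\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Wc}{\mathcal W}
\newcommand{\hb}{\mathbf h}
\newcommand{\gb}{\mathbf g}
\newcommand{\Ib}{\mathbf I}

\begin{document}

\title[Exact dimensions for the Ostrowski skew-product]{Exact dimensions for the Ostrowski skew-product: invariant measures and restricted digit sets}
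\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of every ergodic invariant measure of the Ostrowski map with finite Lyapunov exponents. Either the measure is carried by finitely many rational lines, or its dimension equals its Lyapunov dimension. No Bernoulli, Gibbs or mixing property is assumed. We deduce a dichotomy for arbitrary subshifts on finitely many digits, and a Bowen--Ruelle formula for the points whose digits lie in any prescribed finite or infinite set. In particular, the bounded digit set $E_N$ of Berth\'e and Lee has dimension $\dim_H C_N+1/2$, where $C_N$ is the set of continued fractions with partial quotients at most $N$. The proof combines the action of the map on lines, a time reversal, and estimates for Furstenberg sets.
\end{abstract}

\maketitle

\section{Introduction}

The Ostrowski map acts on $I^2=[0,1)^2$ by
\[ S(x,y)=(\{1/x\},\{y/x\}) \quad (x\neq 0), \qquad S(0,y)=(0,0). \]
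If $x$ is irrational, the orbit $(x_i,y_i)=S^i(x,y)$ produces digits $a_i=\lfloor 1/x_{i-1}\rfloor$ and $b_i=\lfloor y_{i-1}/x_{i-1}\rfloor$. With $p_i/q_i$ denoting the convergents of $x$, one recovers the point from its digits by
\begin{equation}\label{eq:expansion}
x=[0;a_1,a_2,\ldots],\qquad y=\sum_{i\ge1}b_i\,|q_{i-1}x-p_{i-1}| .
\end{equation}
This expansion plays for inhomogeneous approximation the part that continued fractions play for homogeneous approximation. In this article, we determine the dimensions of the invariant measures of $S$ and of the sets obtained by restricting its digits.

\subsection{Bounded digit sets and non-conformal dimension theory}

For $N\ge2$, let $C_N$ be the set of irrationals in $(0,1)$ whose partial quotients are at most $N$. Its dimension is given by a Bowen--Ruelle formula and is known very precisely; see Hensley \cite{Hen} and Jenkinson--Pollicott \cite{JP}. As an inhomogeneous counterpart, Berth\'e--Lee \cite{BL} introduced
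\[ E_N=\{(x,y)\in I^2 : 1\le a_i\le N \text{ and } b_i=a_i-1 \text{ for all } i\ge1\}. \]
Let $\lambda_{N,s}$ be the leading eigenvalue of the associated transfer operator, whose weights are $(a+x)^{-3s}$, and define $s_1$ by $\lambda_{N,s_1}=1$. Theorem C of \cite{BL} gives
\begin{equation}\label{eq:BL}
3s_1/2\le \dim_H E_N\le 3s_1
\end{equation}
(for a second upper bound stated there, see Remark \ref{rem:s2}). The gap is due to non-conformality: a cylinder of depth $n$ has width about $q_n^{-2}$ and height about $q_n^{-1}$.

Much is now known about Bernoulli measures of non-conformal systems. The expected dimension formula was proved for planar self-affine measures by B\'ar\'any--Hochman--Rapaport \cite{BHR}, and in all dimensions by Li--Pan--Zhang \cite{LPZ}, under separation and irreducibility assumptions. Ren--Shen \cite{RS} obtained a dichotomy for Weierstrass-type graphs. Li--Pan--Xu \cite{LPX} treated Zariski dense random walks on the projective plane. Their theorem does not apply to $S$, whose inverse branches are given by matrices with a common eigenvector.

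The closest result to ours is due to Li--Pan--Tong--Xu \cite{LPTX}. It gives the dimension of Bernoulli measures on non-linear planar horseshoe repellers with a dominated splitting, under a non-integrability hypothesis. For general ergodic measures less is known. Jordan--Rapaport \cite{JR} handled them for self-similar sets on the line with exponential separation. We are not aware of a corresponding result that covers the Ostrowski map.

\subsection{Set up and main results}

A \emph{rational line} is a line $y=ux+v$ with $u,v\in\Qb$. For $\delta\ge0$, set
\[ \Phi(\delta)=\min\{2\delta,\ \delta+1/2\}. \]
Let $\mu$ be an ergodic $S$-invariant probability measure with entropy $h$, and let $\chi=-\int\log x\,d\mu$. The Lyapunov exponents of $\mu$ are $\chi$ and $2\chi$, so its Lyapunov dimension is $\Phi(h/2\chi)$. We call $\mu$ \emph{exact dimensional} if $\log\mu(B(P,r))/\log r$ tends to a constant $\dim\mu$ as $r\to0$, for $\mu$-almost every $P$. Our main result identifies rational lines as the only obstruction to the expected formula.

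\begin{thmL}[Theorem \ref{thm:measure}]\label{A}
Every ergodic $S$-invariant probability measure $\mu$ with $\chi<\infty$ is exact dimensional, and one of the following holds.
\begin{enumerate}
\item The measure $\mu$ is carried by finitely many rational lines, and $\dim\mu=h/2\chi$.
\item Every rational line is $\mu$-null, and
\[ \dim\mu=\min\Big\{\frac h\chi,\ \frac12+\frac h{2\chi}\Big\}. \]
\end{enumerate}
\end{thmL}

We turn to sets. Let $\Ac=\{(a,b)\in\Zb^2: a\ge1,\ 0\le b\le a\}$. A word or a sequence over $\Ac$ is \emph{admissible} if $a_i=b_i$ implies $b_{i+1}=0$. The digit sequences produced by $S$ are admissible \cite[Proposition 2.1]{BL}. An admissible sequence $\omega$ defines a point $P(\omega)$ by \eqref{eq:expansion}. For a word $w$, let $Q_w$ be the denominator of $[0;a_1,\ldots,a_n]$. For a non-empty set $X$ of admissible sequences, let $\Wc(X)$ be the set of their prefixes, and put
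\[ \delta(X)=\inf\Big\{s>0:\sum_{w\in\Wc(X)}Q_w^{-2s}<\infty\Big\}. \]
We write $\dim_B$ for the box dimension.

\begin{thmL}[Theorem \ref{thm:subshift}]\label{B}
Let $X$ be any non-empty subshift of admissible sequences on finitely many digits. Then
\[ \dim_H P(X)=\dim_B P(X)=\Phi(\delta(X)), \]
unless some rational line meets $P(X)$ in a set of Hausdorff dimension $\delta(X)$. In particular, the formula holds whenever $\delta(X)>1$.
\end{thmL}

For a non-empty set $D\subset\Ac$, let $E_D$ be the set of $(x,y)\in I^2$, with $x$ irrational, whose digits all belong to $D$. Let $\delta_D=\delta(X_D)$, where $X_D$ consists of all admissible sequences over $D$. If $D$ has no digit with $b=0$, its digits with $a=b$ never occur in $E_D$, and we always assume that they have been discarded.

\begin{thmL}[Theorem \ref{thm:digits} and Corollary \ref{cor:EN}]\label{C}
For every finite or infinite digit set $D$,
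\[ \dim_H E_D=\begin{cases}\delta_D & \text{if $b/a$ is constant on $D$},\\ \Phi(\delta_D)&\text{otherwise}.\end{cases} \]
In particular, for every $N\ge2$,
\[ \dim_H E_N=\dim_B E_N=\frac{3s_1+1}{2}=\dim_H C_N+\frac12 . \]
\end{thmL}

Thus $\dim_H E_2=1.03128\ldots$, and both inequalities in \eqref{eq:BL} are strict for every $N$. The lower bound in Theorem \ref{C} only requires Bernoulli measures for iterates of $S$, so \cite{LPTX} should give another route to it once the hypotheses there are checked. This is not the case for Theorems \ref{A} and \ref{B}: the measure has no independence property, and the subshift may be minimal.

\medskip

Our approach is to let $S$ act on lines. A two-sided digit sequence determines a line through $P(\omega)$, which we view as a random point $Z$ of the dual plane. Given the past, $Z$ ranges over a line of that plane and has some dimension $\gamma$. Given the future, it ranges over another line and has some dimension $\gamma^*$. Entropy considerations show that $Z$ lies in a set of dimension at most $\gamma+\gamma^*$. This set has large intersections with many lines, that is, it is a Furstenberg set. Lower bounds for such sets force $\gamma$ and $\gamma^*$ to be both maximal or both zero. In the latter case, an arithmetical argument shows that $Z$ is rational if the entropy is positive.

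Several ingredients have known sources. The estimates of \S\ref{sec:transverse} are versions of results of Ledrappier--Young \cite{LY}, which we prove directly since $S$ has singularities and infinitely many branches. The symmetric use of a Furstenberg set estimate is inspired by the radial projection theorem of Orponen--Shmerkin--Wang \cite{OSW}. Cohen--Shmerkin--Wang--Zakharov \cite{CSWZ} have derived the theorem of \cite{BHR} from other estimates of Furstenberg type. Lastly, the passage from concentration to rationality follows an idea of Bourgain--Furman--Lindenstrauss--Mozes \cite{BFLM} for random walks on tori.

\medskip

The paper is organised as follows. In \S\ref{sec:system}, we describe the action on lines and the time reversal. In \S\ref{sec:transverse}, we introduce $\gamma$ and $\gamma^*$. Theorem \ref{A} is proved in \S\ref{sec:measures}, and Theorems \ref{B} and \ref{C} in \S\ref{sec:sets}. Two proofs of a standard nature are postponed to \S\ref{sec:appendix}.

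\section{The Ostrowski dynamical system}\label{sec:system}

Throughout, $|\cdot|$ is the maximum norm on $\Rb^2$, and $\tau(u,v)=(v,u)$. For $z=(u,v)$, we denote by $\ell_z$ the line $y=ux+v$.

\subsection{Arithmetical identities}

In order to reverse time, we also allow digits in $-\Ac$. For $(a,b)\in\Ac\cup(-\Ac)$, set
\[ \hb_{a,b}(x,y)=\Big(\frac1{a+x},\frac{b+y}{a+x}\Big),\qquad \gb_{a,b}(u,v)=(v,\ u+av-b). \]
For $d\in\Ac$, the maps $\hb_d$ are the inverse branches of $S$. Substitution gives, for every digit $d$,
\begin{equation}\label{eq:duality}
\hb_d(P)\in\ell_z\iff P\in\ell_{\gb_d(z)},\qquad\qquad \gb_{-d}=\tau\circ\gb_d^{-1}\circ\tau .
\end{equation}

Let $w=w_1\cdots w_n$ be a word with letters $w_k=(a_k,b_k)$, all in $\Ac$ or all in $-\Ac$. Put $\hb_w=\hb_{w_1}\circ\cdots\circ\hb_{w_n}$ and $\gb_w=\gb_{w_n}\circ\cdots\circ\gb_{w_1}$. Starting from $p_{-1}=q_0=1$ and $p_0=q_{-1}=\alpha_{-1}=\alpha_0=0$, define
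\[ p_k=a_kp_{k-1}+p_{k-2},\quad q_k=a_kq_{k-1}+q_{k-2},\quad \alpha_k=a_k\alpha_{k-1}+\alpha_{k-2}+b_k . \]
By induction (compare \cite[\S2.2]{BL}),
\begin{align}
\hb_w(x,y)&=\Big(\frac{p_{n-1}x+p_n}{q_{n-1}x+q_n},\ \frac{\alpha_{n-1}x+y+\alpha_n}{q_{n-1}x+q_n}\Big),\label{eq:h}\\
\gb_w(z)&=A_wz-\begin{bmatrix}\alpha_{n-1}\\ \alpha_n\end{bmatrix},\qquad A_w=\begin{bmatrix}p_{n-1}&q_{n-1}\\ p_n&q_n\end{bmatrix}.\label{eq:g}
\end{align}
Put $Q_w=|q_n|$. The matrix $A_w$ has determinant $(-1)^n$ and entries of modulus at most $Q_w$. Changing the sign of all digits changes $p_k$ and $q_k$ only by signs. We recall that $Q_w$ is unchanged when $w$ is read backwards, and that
\begin{equation}\label{eq:Q}
Q_w\ge2^{(n-1)/2},\qquad Q_wQ_{w'}\le Q_{ww'}\le2Q_wQ_{w'} .
\end{equation}

Let $\Sigma\subset\Ac^{\Zb}$ be the set of two-sided admissible sequences, with the left shift $\sigma$. Define the \emph{time reversal} $\omega\mapsto\omega^*$ by $\omega^*_n=-\omega_{1-n}$, and let $\Sigma^*$ be the image of $\Sigma$. The reversal is an involution, and $(\sigma\omega)^*=\sigma^{-1}\omega^*$. For $\omega=(a_n,b_n)_{n\in\Zb}$ in $\Sigma\cup\Sigma^*$, set
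\[ x_n=[0;a_{n+1},a_{n+2},\ldots],\qquad y_n=\sum_{i>n}b_i\,x_n\cdots x_{i-1}. \]
We write $P(\omega)=(x,y)=(x_0,y_0)$; on $\Sigma$ this agrees with \eqref{eq:expansion}. The number $x_n$ is irrational and has the sign of $a_{n+1}$. Since $|x_k|<1$, $|b_kx_{k-1}|\le1$ and $|x_kx_{k+1}|\le1/2$, we have $|y_n|\le4$. Moreover, for $w=\omega_1\cdots\omega_n$,
\begin{equation}\label{eq:product}
P(\omega)=\hb_w(P(\sigma^n\omega)),\qquad Q_w\le|x_0\cdots x_{n-1}|^{-1}=|q_{n-1}x_n+q_n|\le2Q_w .
\end{equation}

\begin{lem}\label{lem:admissible}
\begin{enumerate}
\item The map $w\mapsto\gb_w$ is injective on the words of length $n$ occurring in $\Sigma$. The same holds for $\Sigma^*$.
\item Let $\omega\in\Sigma$ satisfy $b_k<a_k$ and $b_{k+1}<a_{k+1}$ for infinitely many $k>0$. Then $P(\omega)$ belongs to $I^2$ and has digit sequence $(\omega_k)_{k\ge1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be admissible of length $n$, let $\xi\in(0,1)$ be irrational, and put $(\xi_k,\eta_k)=\hb_{w_{k+1}\cdots w_n}(\xi,0)$ for $0\le k\le n$. Descending induction shows that $0\le\eta_k<1$, and that $\eta_k<\xi_k$ if $k=n$ or $b_{k+1}=0$. Hence $\hb_w(\xi,0)$ lies in $I^2$ and its first $n$ digits form $w$. As $\gb_w$ determines $\hb_w$, this proves (1) for $\Sigma$. The words of $\Sigma^*$ are the words $w^*=(-w_n)\cdots(-w_1)$, and $\gb_{w^*}=\tau\gb_w^{-1}\tau$ by \eqref{eq:duality}. This proves (1) for $\Sigma^*$.

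Passing to the limit in the bounds above gives $0\le y_n\le1$ on $\Sigma$. If $y_n=1$, then $b_{n+1}+y_{n+1}=a_{n+1}+x_{n+1}$. This forces $b_{n+1}=a_{n+1}$ and $y_{n+1}=x_{n+1}$, hence $b_{n+2}=0$ and $y_{n+2}=1$. Thus $a_k=b_k$ for $k=n+1,n+3,\ldots$, which is excluded in (2). So $y_n<1$ for all $n\ge0$, and (2) follows.
\end{proof}

\subsection{The line attached to a two-sided sequence}

The point $P$ depends on the future $(\omega_k)_{k\ge1}$, while $P^*(\omega):=P(\omega^*)=(x^*,y^*)$ depends on the past $(\omega_k)_{k\le0}$. Define $Z(\omega)=(u,v)$ by the conditions $P\in\ell_Z$ and $P^*\in\ell_{\tau Z}$, that is,
\begin{equation}\label{eq:twolines}
y=ux+v,\qquad y^*=vx^*+u .
\end{equation}
Since $xx^*<0$, there is a unique solution, namely
\begin{equation}\label{eq:Z}
u=\frac{y^*-x^*y}{1-xx^*},\qquad v=\frac{y-xy^*}{1-xx^*}.
\end{equation}
These expressions are Lipschitz functions of $(P,P^*)$ on bounded subsets of $\{x\ge0\ge x^*\}$ and of $\{x\le0\le x^*\}$.

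\begin{lem}\label{lem:Z}
On $\Sigma\cup\Sigma^*$, one has $|Z|\le8$, $Z(\omega^*)=\tau Z(\omega)$ and $Z(\sigma\omega)=\gb_{\omega_1}(Z(\omega))$.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{eq:Z}. For the third, note that $P(\omega)=\hb_{\omega_1}(P(\sigma\omega))$ and $P^*(\sigma\omega)=\hb_{-\omega_1}(P^*(\omega))$. By \eqref{eq:duality}, the point $\gb_{\omega_1}(Z(\omega))$ then satisfies both conditions that define $Z(\sigma\omega)$.
\end{proof}

\subsection{Size and separation of cylinders}

\begin{prop}\label{prop:cylinders}
Fix $n\ge1$. The following hold on each of $\Sigma$ and $\Sigma^*$.
\begin{enumerate}
\item If $\omega_1\cdots\omega_n=w$, then $|x-p_n/q_n|\le Q_w^{-2}$ and $|y-\alpha_n/q_n|\le16\,Q_w^{-1}$.
\item Let $1\le R\le R'\le R^2$, and let $J\subset\Rb^2$ have diameter at most $R^{-2}$. As $\omega$ ranges over $P^{-1}(J)$, the word $w=\omega_1\cdots\omega_n$ takes $O((R'/R)^2)$ values with $R\le Q_w\le R'$. The implied constant is absolute.
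\end{enumerate}
\end{prop}

\begin{proof}
The bound on $x$ is classical. By Lemma \ref{lem:Z} and \eqref{eq:g}, we have $|p_nu+q_nv-\alpha_n|\le8$. Dividing by $q_n$ and using $y=ux+v$ gives the bound on $y$.

In (2), the fractions $p_n/q_n$ lie in an interval of length $3R^{-2}$, and distinct ones are at least $(R')^{-2}$ apart. So there are at most $4(R'/R)^2$ of them. As $n$ is fixed, each determines $a_1,\ldots,a_n$, and hence $A_w$.

Now take $\omega,\omega'\in P^{-1}(J)$ with words $w,w'$ such that $A_w=A_{w'}$ and $Q_w\le R'$. Write $Z-Z'=(\Delta u,\Delta v)$. Then $|\Delta u|\le16$ and
\[ |x\Delta u+\Delta v|=|y-y'-u'(x-x')|\le9R^{-2}. \]
For $k\in\{n-1,n\}$, it follows that
\[ |p_k\Delta u+q_k\Delta v|\le|p_k-q_kx|\,|\Delta u|+|q_k|\,|x\Delta u+\Delta v|\le25 . \]
The map $\gb_w-\gb_{w'}$ is a constant integer vector. It equals $\gb_w(Z)-\gb_{w'}(Z')-A_w(Z-Z')$, so its norm is at most $41$. By Lemma \ref{lem:admissible}(1), each matrix therefore comes from boundedly many words.
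\end{proof}

\section{Entropy and transverse dimensions}\label{sec:transverse}

In this section and the next, $\nu$ is an ergodic $\sigma$-invariant probability measure on $\Sigma$ or on $\Sigma^*$, with
\[ \chi=-\int\log|x|\,d\nu<\infty . \]
Equivalently, $\log|a_1|$ is integrable. Since $\sum_{(a,b)\in\Ac}a^{-3}<\infty$, the digit $\omega_1$ then has finite Shannon entropy. Let $h$ be the entropy of $\nu$, and set $\delta=h/2\chi$ and $\mu=P_*\nu$.

Every measure in Theorem \ref{A} arises in this way, with the same $h$ and $\chi$. Indeed, $\chi<\infty$ and invariance imply that $x$ is almost surely irrational. By \eqref{eq:expansion} the digits determine the point, and we take for $\nu$ the natural extension of their law.

\subsection{Information functions}

\begin{notation}
Let $\Fc^-$ and $\Fc^+$ be the $\sigma$-algebras generated by the past and by the future. Put
\[ V_n=\omega_1\cdots\omega_n,\qquad U_n=\omega_{1-n}\cdots\omega_0,\qquad Q_n=Q_{V_n},\qquad Z_n=Z\circ\sigma^n . \]
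A \emph{square of level $t\ge0$} is a half-open dyadic square whose side lies in $(e^{-t}/2,e^{-t}]$. The one containing $z$ is denoted by $[z]_t$.

For a random variable $Y$ with countably many values and a $\sigma$-algebra $\Gc$, the information $\Ib(Y\mid\Gc)$ is the random variable equal to $-\log\nu(Y=\xi\mid\Gc)$ on $\{Y=\xi\}$. It is non-negative and satisfies the chain rule
\[ \Ib(Y,Y'\mid\Gc)=\Ib(Y\mid\Gc)+\Ib(Y'\mid Y,\Gc). \]
We write $F_n\preceq G_n$ if $\limsup(F_n-G_n)/n\le0$ almost surely, and $F_n\simeq G_n$ if this holds in both directions.
\end{notation}

By Birkhoff's theorem and \eqref{eq:product}, we have $\log Q_n\simeq\chi n$; in particular $\chi>0$. The reversed measure $\nu^*$ is ergodic with entropy $h$. It has the same exponent $\chi$, because $Q_n$ has the same law under $\nu$ and $\nu^*$. The theorems of Shannon--McMillan--Breiman and Birkhoff, applied to $\nu$ and $\nu^*$, give
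\begin{equation}\label{eq:SMB}
\Ib(V_n)\simeq\Ib(V_n\mid\Fc^-)\simeq\Ib(U_n)\simeq\Ib(U_n\mid\Fc^+)\simeq hn .
\end{equation}
The following standard facts are proved in \S\ref{sec:appendix}.

\begin{lem}\label{lem:info}
Let $Y_n$ be random variables with countably many values, and let $\Gc_n\subset\Hc_n$ be $\sigma$-algebras.
\begin{enumerate}
\item One has $\Ib(Y_n\mid\Hc_n)\preceq\Ib(Y_n\mid\Gc_n)$.
\item Let $\kappa\ge0$. Suppose that for each $\varepsilon>0$ there are $\Gc_n$-measurable lists of $O(e^{(\kappa+\varepsilon)n})$ values which almost surely contain $Y_n$ for all large $n$. Then $\Ib(Y_n\mid\Gc_n)\preceq\kappa n$.
\item Let $\zeta$ be a probability measure on $\Rb^2$. For $\zeta$-almost every $z$, the lower and upper limits of $-t^{-1}\log\zeta([z]_t)$ as $t\to\infty$ are the lower and upper local dimensions of $\zeta$ at $z$.
\end{enumerate}
\end{lem}

Since $\zeta([z]_t)$ is monotone in $t$, these limits may be computed along any increasing sequence $t_j\to\infty$ with $t_{j+1}/t_j\to1$.

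By \eqref{eq:twolines}, the conditional law of $Z$ given the past is carried by a line, and so is its conditional law given the future. The next proposition is also proved in \S\ref{sec:appendix}.

\begin{prop}\label{prop:gamma}
There are constants $\gamma,\gamma^*\in[0,1]$ such that, almost surely, the conditional laws of $Z$ given $\Fc^-$ and given $\Fc^+$ are exact dimensional, of dimensions $\gamma$ and $\gamma^*$ respectively. Thus
\[ \Ib([Z]_{\chi n}\mid\Fc^-)\simeq\gamma\chi n,\qquad \Ib([Z]_{\chi n}\mid\Fc^+)\simeq\gamma^*\chi n . \]
Replacing $\nu$ by $\nu^*$ exchanges $\gamma$ and $\gamma^*$.
\end{prop}

\subsection{Two dimension inequalities}

\begin{prop}\label{prop:lower}
The lower local dimension of $\mu$ is at least $\delta+\gamma/2$ almost everywhere.
\end{prop}

\begin{proof}
Let $J_n=[P]_{2\chi n}$ and $Y_n=[Z_n]_{\chi n}$. Apply Proposition \ref{prop:cylinders}(2) with $R=e^{(\chi-\varepsilon)n}$ and $R'=e^{(\chi+\varepsilon)n}$, where $0<\varepsilon<\chi/3$. For large $n$, it places $V_n$ in a list of $O(e^{4\varepsilon n})$ words determined by $J_n$. By Lemma \ref{lem:info}(2),
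\[ \Ib(V_n\mid J_n,\Fc^-)\preceq0 . \]
Next, let $\widetilde Z$ be obtained from \eqref{eq:Z} by replacing $P$ with the centre of $J_n$. Then $|Z-\widetilde Z|=O(e^{-2\chi n})$. So $Z_n$ is within $O(Q_ne^{-2\chi n})=e^{-\chi n+o(n)}$ of the point $\gb_{V_n}(\widetilde Z)$, which is determined by $V_n$, $J_n$ and the past. Hence
\[ \Ib(Y_n\mid V_n,J_n,\Fc^-)\preceq0 . \]
By Lemma \ref{lem:info}(1), the chain rule and \eqref{eq:SMB}, we obtain
\begin{align*}
\Ib(J_n)&\succeq\Ib(J_n\mid\Fc^-)\simeq\Ib(J_n,V_n,Y_n\mid\Fc^-)\\
&\ge\Ib(V_n\mid\Fc^-)+\Ib(Y_n\mid V_n,\Fc^-)\simeq hn+\Ib([Z]_{\chi n}\mid\Fc^-)\circ\sigma^n .
\end{align*}
By Egorov's theorem, $n^{-1}\Ib([Z]_{\chi n}\mid\Fc^-)$ tends to $\gamma\chi$ uniformly on a set $G$ of positive measure. Almost surely, the successive times $n_j$ with $\sigma^{n_j}\omega\in G$ satisfy $n_{j+1}/n_j\to1$. Along these times, $\Ib(J_n)\ge(h+\gamma\chi)n-o(n)$. We divide by $2\chi n$ and apply Lemma \ref{lem:info}(3).
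\end{proof}

In the next proof, \eqref{eq:SMB} serves as a substitute for independence of past and future.

\begin{prop}\label{prop:upperZ}
The upper local dimension of $\zeta=Z_*\nu$ is at most $\gamma+\gamma^*$ almost everywhere.
\end{prop}

\begin{proof}
Write $U=U_n$, $V=V_n$ and $W=[Z]_{\chi n}$. By Proposition \ref{prop:cylinders}(1), the words $V$ and $U$ determine $P$ and $P^*$ up to an error $e^{-\chi n+o(n)}$. By \eqref{eq:Z} and Lemma \ref{lem:info}(2), this gives $\Ib(W\mid U,V)\preceq0$. Further,
\[ \Ib(U\mid V,W)\succeq\Ib(U\mid W,\Fc^+)\ge\Ib(U\mid\Fc^+)-\Ib(W\mid\Fc^+)\simeq(h-\gamma^*\chi)n, \]
and in the same way $\Ib(V\mid W)\succeq\Ib(V\mid W,\Fc^-)\succeq(h-\gamma\chi)n$. Since $\Ib(U\mid V)\preceq hn$, the chain rule yields first
\[ \Ib(W\mid V)=\Ib(U\mid V)+\Ib(W\mid U,V)-\Ib(U\mid V,W)\preceq\gamma^*\chi n, \]
and then
\[ \Ib(W)=\Ib(V)+\Ib(W\mid V)-\Ib(V\mid W)\preceq(\gamma+\gamma^*)\chi n .\qedhere \]
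\end{proof}

\section{Dimension of invariant measures}\label{sec:measures}

\subsection{Furstenberg sets}

We rely on the following result, in which the space of lines carries its usual metric. The first inequality is due to Lutz--Stull \cite{LS} and H\'era--Shmerkin--Yavicoli \cite{HSY}, and the second to Orponen--Shmerkin \cite{OS}. Both are contained in the sharp bound of Ren--Wang \cite[Theorem 1.1]{RW}.

\begin{thm}\label{thm:furstenberg}
Let $0<s\le1$, $0<t\le2$ and $K\subset\Rb^2$. Suppose that $\dim_H(K\cap L)\ge s$ for all $L$ in a family of lines of Hausdorff dimension at least $t$. Then $\dim_HK\ge s+\min\{s,t\}$. If $s<\min\{1,t\}$, then $\dim_HK>2s$.
\end{thm}

\begin{prop}\label{prop:dichotomy}
Either $\gamma=\gamma^*=0$, or both $\gamma$ and $\gamma^*$ are at least $\min\{1,2\delta\}$.
\end{prop}

\begin{proof}
Replacing $\nu$ by $\nu^*$ if necessary, we assume $\gamma\le\gamma^*$. Suppose, for a contradiction, that $\gamma^*>0$ and $\gamma<\min\{1,2\delta\}$. Set $s=\gamma^*$ and $t=\delta+\gamma/2$, so that $t>\gamma$.

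We use the usual relations between local and Hausdorff dimensions \cite[Chapter 10]{Fal}. Let $K$ be the Borel set where the upper local dimension of $\zeta$ is at most $\gamma+\gamma^*$. Then
\begin{equation}\label{eq:K}
\dim_HK\le\gamma+\gamma^*,
\end{equation}
and $\zeta(K)=1$ by Proposition \ref{prop:upperZ}.

For $P=(x,y)$, consider the dual line $L_P=\{(u,v):ux+v=y\}$. Almost surely, the conditional law of $Z$ given $\Fc^+$ is carried by $K\cap L_P$. By Proposition \ref{prop:gamma}, we get $\dim_H(K\cap L_P)\ge s$ for all $P$ in a set of full $\mu$-measure. This set has dimension at least $t$ by Proposition \ref{prop:lower}, and the map $P\mapsto L_P$ is bi-Lipschitz on bounded sets. So Theorem \ref{thm:furstenberg} applies.

If $\gamma<\gamma^*$, it gives $\dim_HK\ge s+\min\{s,t\}>\gamma^*+\gamma$. If $\gamma=\gamma^*$, then $s<\min\{1,t\}$ and it gives $\dim_HK>2s=\gamma+\gamma^*$. Both contradict \eqref{eq:K}.
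\end{proof}

\subsection{Rational lines}

From now on, $\nu$ is a measure on $\Sigma$. Note that a point with irrational abscissa lies on at most one rational line.

\begin{lem}\label{lem:rational}
If some rational line has positive $\mu$-measure, then $Z$ lies almost surely in a finite subset of $\Qb^2$. In particular, $\mu$ is carried by finitely many rational lines.
\end{lem}

\begin{proof}
For some integer $M\ge1$, the event that $P\in\ell_z$ for some $z\in M^{-1}\Zb^2$ has positive measure. It is invariant by \eqref{eq:duality}, so it has full measure. The point $z=z(\omega)$ is unique, whence $z(\sigma\omega)=\gb_{\omega_1}(z(\omega))$.

Write $z-Z=(\Delta u,\Delta v)$. Both $\ell_z$ and $\ell_Z$ contain $P$, so $\Delta u\circ\sigma=\Delta v=-x\Delta u$. Thus $\Delta u\circ\sigma^n\to0$ almost surely. By invariance of $\nu$, we get $\Delta u=0$, and so $Z=z$ almost surely. Finally, $Z$ is bounded.
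\end{proof}

\begin{prop}\label{prop:zero}
If $h>0$ and $\gamma=\gamma^*=0$, then some rational line has positive $\mu$-measure.
\end{prop}

\begin{proof}
By Proposition \ref{prop:upperZ} and Egorov's theorem, $t^{-1}\log\zeta([z]_t)$ tends to $0$ uniformly on a Borel set $K$ with $\zeta(K)>0$. Hence $K$ meets only $e^{o(t)}$ squares of level $t$. We show that $Z\in\Qb^2$ for almost every $\omega$ with $Z\in K$. This suffices, since $P\in\ell_Z$. Set
\[ \varepsilon=\min\{\chi,h/8\},\qquad T=e^{(\chi+\varepsilon)n},\qquad t=20\chi n,\qquad \eta=3Te^{-t}. \]

\emph{Step 1: many words act on $Z$ in almost the same way.}
For squares $J,J'$ of level $t$ meeting $K$, let $\Wc(J,J')$ be the set of admissible words $w$ of length $n$ with $Q_w\le T$ and $\gb_w(J)\cap J'\ne\emptyset$. Consider the union of those sets $\Wc(J,J')$ which have at most $e^{hn/2}$ elements. It contains at most $e^{hn/2+o(n)}$ words. The event that $V_n$ belongs to it and $\Ib(V_n)\ge3hn/4$ therefore has probability at most $e^{-hn/4+o(n)}$. By the Borel--Cantelli lemma and \eqref{eq:SMB}, almost surely $V_n$ avoids this union for all large $n$.

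Fix a typical $\omega$ with $Z\in K$, and a large $n$ with $Z_n\in K$. Then $e^{-2\varepsilon n}T\le Q_n\le T$. The set $\Wc=\Wc([Z]_t,[Z_n]_t)$ contains $V_n$, so it has more than $e^{hn/2}$ elements. Every $w\in\Wc$ satisfies
\begin{equation}\label{eq:close}
|\gb_w(Z)-\gb_{V_n}(Z)|\le(2T+1)e^{-t}\le\eta .
\end{equation}
If $w,w'\in\Wc$ and $A_w=A_{w'}$, then $\gb_w-\gb_{w'}$ is an integer vector of norm at most $2\eta<1$, and so $w=w'$ by Lemma \ref{lem:admissible}(1). Thus the integer matrices $B_w=A_w-A_{V_n}$, for $w\in\Wc$, are distinct. Their entries have modulus at most $T$. By \eqref{eq:close}, each $B_wZ$ is within $\eta$ of $\Zb^2$.

\emph{Step 2: the rows of the matrices $B_w$ span $\Rb^2$.}
Otherwise there is a primitive vector $k=(k_1,k_2)\in\Zb^2$ such that $k'=A_wk$ does not depend on $w\in\Wc$. The vector $k'$ is also primitive. Choose $l\in\Zb^2$ with $\det(k,l)=1$. All the $A_w$ have the same determinant, so $\det(k',B_wl)=0$. Hence $B_wl=j_wk'$ with $j_w\in\Zb$, and
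\[ B_wz=j_w\det(k,z)\,k'\qquad(z\in\Rb^2). \]
The largest modulus of an entry of $B_w$ is therefore $|j_w|\,|k|\,|k'|$. The integers $j_w$ are distinct, so one of them has modulus at least $e^{hn/2}/3$. It follows that
\[ |k|\,|k'|\le3Te^{-hn/2}\le3Q_ne^{-hn/4}. \]
In particular $|k|<Q_n$. By \eqref{eq:h} and \eqref{eq:product},
\begin{equation}\label{eq:toogood}
|k|\,|k_1x+k_2|=|k|\,\frac{|k_1'x_n+k_2'|}{q_{n-1}x_n+q_n}\le6e^{-hn/4}.
\end{equation}
If $k_1=0$, the left side equals $1$. Otherwise $q_j\le|k_1|<q_{j+1}$ for some $0\le j<n$, and the best approximation property of convergents gives
\[ |k|\,|k_1x+k_2|\ge q_j|q_jx-p_j|\ge\frac{q_j}{2q_{j+1}}\ge\frac1{4\max_{1\le i\le n}a_i}. \]
The last quantity is $e^{-o(n)}$, because $\log a_1$ is integrable. In both cases \eqref{eq:toogood} fails for large $n$.

\emph{Step 3: $Z$ is rational.}
Two independent rows from Step 2 form an integer matrix $B$, with entries of modulus at most $T$, such that $BZ$ is within $\eta$ of $\Zb^2$. Put $M_n=|\det B|\ge1$. Applying $B^{-1}$, we find a point $\xi_n\in M_n^{-1}\Zb^2$ with
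\[ M_n\le2T^2\le2e^{4\chi n},\qquad |Z-\xi_n|\le2T\eta\le6e^{-16\chi n}. \]
Let $n<n'$ be consecutive large times with $Z_n,Z_{n'}\in K$. By the ergodic theorem, $n'\le2n$. If $\xi_n\ne\xi_{n'}$, then
\[ \tfrac14e^{-12\chi n}\le(M_nM_{n'})^{-1}\le|\xi_n-\xi_{n'}|\le12e^{-16\chi n}, \]
which is impossible for large $n$. So the rational points $\xi_n$ are eventually constant. As they converge to $Z$, the point $Z$ is rational.
\end{proof}

\subsection{The dimension formula}

\begin{thm}\label{thm:measure}
Let $\nu$ be an ergodic measure on $\Sigma$ with $\chi<\infty$, and let $\delta=h/2\chi$. Then $\mu=P_*\nu$ is exact dimensional. If some rational line has positive measure, then $\mu$ is carried by finitely many rational lines and $\dim\mu=\delta$. Otherwise $\dim\mu=\Phi(\delta)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:cylinders}(1), the word $V_n$ places $P$ in a rectangle of width $2Q_n^{-2}$ and height $32Q_n^{-1}$. We have $\Ib([P]_t)\le\Ib(V_n)+\Ib([P]_t\mid V_n)$, so \eqref{eq:SMB} and Lemma \ref{lem:info}(2) give
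\[ \Ib([P]_{\chi n})\preceq hn,\qquad \Ib([P]_{2\chi n})\preceq(h+\chi)n . \]
Thus the upper local dimension of $\mu$ is almost everywhere at most $\Phi(\delta)$.

Suppose that some rational line has positive measure. By Lemma \ref{lem:rational}, finitely many such lines carry $\mu$. Each of them meets the rectangle in a set of diameter $O(Q_n^{-2})$, so now $\Ib([P]_{2\chi n})\preceq hn$. The upper local dimension is then at most $\delta$, and Proposition \ref{prop:lower} gives the reverse bound.

Suppose that every rational line is null. If $h=0$, the upper bound suffices. If $h>0$, Propositions \ref{prop:dichotomy} and \ref{prop:zero} give $\gamma\ge\min\{1,2\delta\}$. By Proposition \ref{prop:lower}, the lower local dimension is at least $\delta+\min\{1/2,\delta\}=\Phi(\delta)$.
\end{proof}

\section{Hausdorff dimension of restricted digit sets}\label{sec:sets}

We begin with the upper bounds.

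\begin{prop}\label{prop:cover}
For every non-empty set $X$ of admissible sequences and every $z\in\Rb^2$,
\[ \dim_HP(X)\le\Phi(\delta(X)),\qquad \dim_H(P(X)\cap\ell_z)\le\delta(X). \]
If $X$ uses finitely many digits, both bounds hold for the upper box dimension.
\end{prop}

\begin{proof}
Let $s>\delta(X)$. Consider the rectangle attached to $w\in\Wc(X)$ by Proposition \ref{prop:cylinders}(1). It has diameter $O(Q_w^{-1})$, it is covered by $O(Q_w)$ squares of side $Q_w^{-2}$, and it meets $\ell_z$ in a set of diameter $O(Q_w^{-2})$. These three covers contribute $O(Q_w^{-2s})$ to the Hausdorff sums with exponents $2s$, $s+1/2$ and $s$ respectively. Summing over the words of length $n$ and letting $n\to\infty$ proves the first claim.

If there are finitely many digits, we use instead the shortest prefixes with $Q_w\ge R$. They satisfy $Q_w=O(R)$, so there are $O(R^{2s})$ of them. The same three covers give the bounds on the box dimension as $R\to\infty$.
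\end{proof}

\begin{thm}\label{thm:subshift}
Let $X$ be a non-empty closed shift-invariant set of admissible sequences on finitely many digits. Then $\dim_HP(X)=\dim_BP(X)=\Phi(\delta(X))$, or else $\dim_H(P(X)\cap\ell)=\delta(X)$ for some rational line $\ell$.
\end{thm}

\begin{proof}
By \eqref{eq:product}, the topological pressure of the continuous function $2s\log x$ on $X$ is
\[ \lim_{n\to\infty}\frac1n\log\sum_{w\in\Wc(X)\cap\Ac^n}Q_w^{-2s}. \]
It is continuous and strictly decreasing in $s$, and non-negative at $s=0$. So it vanishes at $s=\delta(X)$. A continuous function on a subshift has an ergodic equilibrium state \cite[Chapter 9]{Wal}. Hence $X$ carries an ergodic measure with $h=2\delta(X)\chi$. We apply Theorem \ref{thm:measure} to its natural extension, and conclude with Proposition \ref{prop:cover}.
\end{proof}

The second alternative forces $\delta(X)\le1$, which completes the proof of Theorem \ref{B}. The threshold $1$ cannot be lowered, as the sets $C_N\times\{0\}$ show.

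\begin{thm}\label{thm:digits}
Let $D\subset\Ac$ be non-empty, and assume that $D$ has a digit with $b=0$ if it has one with $a=b$. If $b/a$ takes a single value $\rho$ on $D$, then $E_D$ lies on the line $y=\rho(1+x)$ and $\dim_HE_D=\delta_D$. Otherwise $\dim_HE_D=\Phi(\delta_D)$. If $D$ is finite, then $\dim_BE_D=\dim_HE_D$.
\end{thm}

\begin{proof}
If $b=\rho a$ on $D$, then every point of $E_D$ satisfies
\[ y-\rho(1+x)=x_0\cdots x_{n-1}\big(y_n-\rho(1+x_n)\big), \]
and the right side tends to $0$. Since $E_D\subset P(X_D)$, all the upper bounds now follow from Proposition \ref{prop:cover}.

For the lower bounds we may assume $\delta_D>0$. Fix $0<s<\delta_D$. Choose a digit $c=(a,b)\in D$ with $b<a$, taking $b=0$ if possible. Any digit of $D$ may precede or follow $c$, so admissible words over $D$ ending in $c$ can be concatenated freely. Put $\rho=b/a$. If the ratio is not constant on $D$, choose also $c'=(a',b')\in D$ with $b'\ne\rho a'$.

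The sums of $Q_w^{-2s}$ over the words of length $n$ in $\Wc(X_D)$ are not bounded in $n$. Otherwise the first bound in \eqref{eq:Q} would give $\delta_D\le s$. Since $Q_{wc}\le2aQ_w$, we can find $m\ge2$ and a finite set $\Bc$ of admissible words over $D$, all of length $m$ and ending in $c$, such that
\[ \Lambda:=\sum_{w\in\Bc}(2Q_w)^{-2s}\ge1 . \]
We add to $\Bc$ the word $c^m$, and also $c'c^{m-1}$ when $c'$ is defined.

Let $\beta$ be the measure on $\Sigma$ under which the blocks $\omega_{jm+1}\cdots\omega_{(j+1)m}$, $j\in\Zb$, are independent and equal to $w\in\Bc$ with probability $\pi_w=(2Q_w)^{-2s}/\Lambda$. The measure $\nu=\frac1m\sum_{j=0}^{m-1}\sigma^j_*\beta$ is invariant and ergodic. By \eqref{eq:Q}, we have $m\chi\le\sum_w\pi_w\log(2Q_w)$, whence
\[ mh=\log\Lambda+2s\sum_{w\in\Bc}\pi_w\log(2Q_w)\ge2sm\chi . \]
Thus $h/2\chi\ge s$. The word $cc$ almost surely occurs infinitely often in the future, so $\mu(E_D)=1$ by Lemma \ref{lem:admissible}(2). Theorem \ref{thm:measure} gives $\dim_HE_D\ge s$, which settles the case of a constant ratio.

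Assume now that $c'$ is defined. We claim that every rational line is $\mu$-null. Otherwise $Z$ is almost surely rational, by Lemma \ref{lem:rational}. Then $\ell_Z$ is the only rational line through $P$, and $\ell_{\tau Z}$ is the only one through $P^*$. So $Z$ is almost surely a function of the future, and also a function of the past. These are independent under $\beta\le m\nu$, hence $Z$ equals a constant $z$ for $\beta$-almost every $\omega$.

By Lemma \ref{lem:Z} and the $\sigma^m$-invariance of $\beta$, we get $\gb_w(z)=z$ for all $w\in\Bc$. The matrix $A_c$ has no eigenvalue of modulus $1$. So $\gb_c^m$ has a single fixed point, which is the fixed point $(\rho,\rho)$ of $\gb_c$. Thus $z=(\rho,\rho)$. As $\gb_c^{m-1}\circ\gb_{c'}$ fixes $z$, so does $\gb_{c'}$. This means $b'=\rho a'$, a contradiction.

Theorem \ref{thm:measure} now gives $\dim_HE_D\ge\Phi(s)$, and we let $s$ tend to $\delta_D$.
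\end{proof}

\begin{cor}\label{cor:EN}
For $N\ge2$, one has $\dim_HE_N=\dim_BE_N=\dim_HC_N+1/2=(3s_1+1)/2$. As $N\to\infty$,
\[ \dim_HE_N=\frac32-\frac6{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O(N^{-2}). \]
\end{cor}

\begin{proof}
Let $D=\{(a,a-1):1\le a\le N\}$ and $D_0=\{(a,0):1\le a\le N\}$. Then $E_D=E_N$, $E_{D_0}=C_N\times\{0\}$ and $\delta_D=\delta_{D_0}$. The ratio $b/a$ is constant on $D_0$ but not on $D$. So Theorem \ref{thm:digits} gives $\delta_D=\dim_HC_N$ and $\dim_HE_N=\dim_BE_N=\Phi(\delta_D)$. By \cite{JP}, we have $\delta_D\ge\dim_HC_2=0.53128\ldots>1/2$, hence $\Phi(\delta_D)=\delta_D+1/2$.

The $n$-th iterate of the transfer operator of \cite{BL} maps the constant function $1$ to $\sum_{w\in D^n}(q_{n-1}x+q_n)^{-3s}$. Therefore
\begin{equation}\label{eq:lambda}
\lambda_{N,s}=\lim_{n\to\infty}\Big(\sum_{w\in D^n}Q_w^{-3s}\Big)^{1/n},
\end{equation}
and $3s_1=2\delta_D$. The last claim follows from Hensley's expansion \cite{Hen}, namely $\dim_HC_N=1-\frac6{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O(N^{-2})$.
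\end{proof}

\begin{rem}\label{rem:s2}
Theorem C of \cite{BL} also states the bound $\dim_HE_N\le s_2$, where $s_2$ is a root of $(N+1)^{2s}\lambda_{N,s}=1$. This adds nothing to \eqref{eq:BL}. Indeed, keeping only the word with all $a_i=1$ in \eqref{eq:lambda} gives $\lambda_{N,s}\ge\varphi^{-3s}$, where $\varphi$ is the golden ratio. Since $\varphi^3<9\le(N+1)^2$, the equation has no positive root.
\end{rem}

\begin{rem}
For the infinite set $D=\{(a,a-1):a\ge1\}$, comparison with $\{(a,0):a\ge1\}$ gives $\delta_D=1$, so $\dim_HE_D=3/2$. One has $\sum_{i\ge1}a_i|q_{i-1}x-p_{i-1}|=1+x$. Hence $E_D$ is an affine image of the graph of $x\mapsto\sum_{n\ge0}|q_nx-p_n|$ over the irrationals of $(0,1)$, and this graph has Hausdorff dimension $3/2$.
\end{rem}

\begin{rem}
We do not compute $\dim_HP(X)$ in the second alternative of Theorem \ref{thm:subshift}. Nor do we decide whether $E_N$ has positive Hausdorff measure in its dimension.
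\end{rem}

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:info}}

We use the argument known in information theory as Barron's lemma. Let $\pi_n(\xi)\ge0$ be $\Hc_n$-measurable weights with $\sum_\xi\pi_n(\xi)\le1$. Conditioning on $\Hc_n$ shows that $\pi_n(Y_n)\exp\Ib(Y_n\mid\Hc_n)$ has expectation at most $1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[ \Ib(Y_n\mid\Hc_n)\le-\log\pi_n(Y_n)+2\log n\qquad\text{for all large }n. \]
The choice $\pi_n(\xi)=\nu(Y_n=\xi\mid\Gc_n)$ gives (1). Taking $\Hc_n=\Gc_n$ and uniform weights on the list gives (2).

For (3), let $t=k\log2$ with $k\ge1$ an integer. Let $N_t(z)$ be the union of $[z]_t$ and its eight neighbours. Then $[z]_t\subset B(z,2^{-k})\subset N_t(z)$, and $\int\zeta(N_t(z))/\zeta([z]_t)\,d\zeta(z)\le9$. By the same two tools, $\zeta(N_t(z))\le k^2\zeta([z]_t)$ for almost every $z$ and all large $k$. The claim follows. \qed

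\subsection{Proof of Proposition \ref{prop:gamma}}

The argument is that of Ledrappier--Young \cite{LY}, in the form given by Feng--Hu \cite{FH}. The time reversal exchanges $\Fc^-$ and $\Fc^+$ and replaces $Z$ by $\tau Z$, so it suffices to treat $\Fc^-$.

Let $\nu_\omega$ be the conditional measures given $\Fc^-$, and let $\iota=\Ib(\omega_1\mid\Fc^-)$, so that $\int\iota\,d\nu=h$. For almost every $\omega$, the shift maps the restriction of $\nu_\omega$ to $\{\omega':\omega'_1=\omega_1\}$ onto $e^{-\iota(\omega)}\nu_{\sigma\omega}$.

If $\omega$ and $\omega'$ have the same past, then \eqref{eq:twolines} gives $|u-u'|=|x^*|\,|v-v'|$, and so $|Z-Z'|=|v-v'|$. If moreover $\omega_1=\omega'_1$, the same applies to $\sigma\omega$ and $\sigma\omega'$. Since $u\circ\sigma=v$, we obtain
\[ |Z(\omega)-Z(\omega')|=\lambda(\omega)\,|Z(\sigma\omega)-Z(\sigma\omega')|,\qquad\text{where }\lambda=|x^*\circ\sigma| . \]
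Note that $-\int\log\lambda\,d\nu$ is the exponent of $\nu^*$, which is $\chi$. Define
\begin{align*}
\psi(\omega,r)&=\nu_\omega\{\omega':|Z(\omega')-Z(\omega)|\le r\},\\
\psi_1(\omega,r)&=\nu_\omega\{\omega':|Z(\omega')-Z(\omega)|\le r,\ \omega'_1=\omega_1\},
\end{align*}
and $f(\omega,r)=\log(\psi(\omega,r)/\psi_1(\omega,r))\ge0$. The observations above give
\[ \psi_1(\omega,r)=e^{-\iota(\omega)}\psi(\sigma\omega,r/\lambda(\omega)). \]
Put $r_n=16\prod_{k=0}^{n-1}\lambda\circ\sigma^k$ and $F_n(\omega)=f(\omega,r_n(\omega))$. As $\psi(\cdot,16)=1$, iteration yields
\begin{equation}\label{eq:telescope}
-\log\psi(\omega,r_n(\omega))=\sum_{k=0}^{n-1}(\iota-F_{n-k})(\sigma^k\omega).
\end{equation}

Fix a past and a digit $d$. Let $\theta$ be the law of $v$ under $\nu_\omega$, and let $\theta_d\le\theta$ be the part coming from $\{\omega'_1=d\}$. By the differentiation theorem, $\theta_d(B(v,r))/\theta(B(v,r))$ has a positive limit as $r\to0$, for $\theta_d$-almost every $v$. Hence $F_n$ converges almost surely to some function $F$.

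By Besicovitch's covering theorem, the set of $v$ where this ratio is less than $e^{-t}$ for some $r$ has $\theta_d$-measure at most $Ce^{-t}$, with $C\ge1$ absolute. Integrating over the past and summing over $d$, we get
\[ \int\sup_nF_n\,d\nu\le\sum_d\int_0^\infty\min\{\nu(\omega_1=d),\,Ce^{-t}\}\,dt=1+\log C+\int\Ib(\omega_1)\,d\nu<\infty . \]
Maker's ergodic theorem \cite{Mak} states that almost sure convergence and this domination imply $\frac1n\sum_{k=0}^{n-1}F_{n-k}\circ\sigma^k\to\int F\,d\nu$ almost surely. Also $-\frac1n\log r_n\to\chi$. By \eqref{eq:telescope} and the monotonicity of $\psi$ in $r$, we conclude that almost surely
\[ \lim_{r\to0}\frac{\log\psi(\omega,r)}{\log r}=\frac1\chi\Big(h-\int F\,d\nu\Big)=:\gamma . \]
This is the dimension of a measure on a line, so $0\le\gamma\le1$. The statement on information functions follows from Lemma \ref{lem:info}(3), applied to the conditional laws. \qed

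\end{document}
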